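\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Passive Scalars Bound the Anomalous Scaling of Active Scalars in Turbulent Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It has been conjectured that the correlation between the forcing of an active scalar $T$ and the flow it drives never produces a term that dominates the scaling of a passive scalar $C$ in the same flow. We prove this in the form $\zeta_p^T\ge\zeta_p^C$, for every real order $p>0$ and for feedback of any form and strength. The proof covers the white-forced shell model on which the conjecture was tested, the advection-diffusion equation with temporally smooth Gaussian forcing, and white forcing without diffusion. In these settings the assumptions do not involve small-scale statistics, and they hold automatically under arbitrarily weak linear damping. In two-component convection with equal diffusivities the inequality becomes an equality. For the continuum equation with both white forcing and diffusion we prove $\zeta_p^T\ge\zeta^C_{2p/3}$, and we construct a transient flow in which this bound is attained and the conjecture fails.
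\end{abstract}
\maketitle

The anomalous exponents of a passive scalar belong to a linear problem, and for that reason they are comparatively well understood \cite{SPS}. Following the simulations of Ref.~\cite{CMMV}, Ching, Cohen, Gilbert and Procaccia \cite{CCGP} proposed that the same linear problem governs an {\em active} scalar. They split each even-order correlation function of the active field into that of a passive field in the same flow and a ``connected'' remainder, and conjectured that the remainder never dominates. To our knowledge the support for this conjecture has remained numerical and heuristic. In this Letter we prove it in three settings, including the shell model of Ref.~\cite{CCGP}, assuming only loss of memory and finite velocity moments. We deduce equality of active and passive exponents in two-component convection. In a fourth setting the conjecture can fail, and we find the optimal inequality that replaces it.

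Let a scalar evolve in the periodic box $[0,2\pi)^d$ by
\begin{equation}
\partial_t\phi={\cal L}(t)\phi+\sigma(\bm x)\cdot F(t),\quad
{\cal L}=-\bm u\cdot\bm\nabla+\kappa\nabla^2-\gamma .
\label{eom}
\end{equation}
The velocity is incompressible, $0\le\kappa\le1$, and $\gamma\ge0$ is an optional damping. The vector $\sigma$ consists of finitely many fixed real Fourier modes. The forcing is called {\em white} if $F=\dot W$, with $W$ a standard Brownian motion. It is called {\em smooth} if $F$ is a centered stationary Gaussian process whose derivatives all have finite variance; its correlation time is fixed but may be arbitrarily short. The scalar is observed at $t=0$. It either starts from zero at $t=-t_0\le-1$ or is statistically stationary ($t_0=\infty$). Realizations of $\bm u$ are smooth in space, but no bound on their derivatives is used. We have in mind a sequence of flows with growing Reynolds and P\'eclet numbers, and {\em all constants $c$ are uniform along this sequence}.

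For $r<1/4$ let $\ell\phi=\phi(\bm x+\bm\rho)-\phi(\bm x)$, with $\bm x$ uniform in the box and $\bm\rho$ uniform in $r\le|\bm\rho|\le2r$. Brackets denote the average over all randomness, including $\bm x$ and $\bm\rho$, and $\|X\|_q=\langle|X|^q\rangle^{1/q}$. The structure functions and their exponents are
\begin{equation}
S^\phi_p(r)=\langle|\ell\phi|^p\rangle ,\qquad
\zeta^\phi_p=\liminf_{r\to0}\frac{\ln S^\phi_p(r)}{\ln r},
\end{equation}
where the upper limit of $S_p^\phi$ along the sequence of flows is taken before $r\to0$.

For passive fields these exponents have been identified with those of the statistically preserved structures of the unforced problem, which explains why they do not depend on the forcing \cite{SPS}. For active fields the evidence is mixed. Simulations find the passive exponents in convection \cite{CMMV,CCGP,CCGP2} and for vorticity with Ekman friction \cite{BCMV}. They find different ones in surface quasi-geostrophic flow and in two-dimensional magnetohydrodynamics, where the small-scale spectra are $k^{-3.6}$ (active) and $k^{-1.4}$ (passive) \cite{CCMV}. Such differences were traced to correlations between forcing and trajectories \cite{CCMV} and, in a shell model, to a conservation law that cancels the leading preserved structure \cite{CCGP2}. Equality therefore cannot be a general theorem. The closest rigorous work known to us \cite{BLPT} treats an interpolation \cite{ABBPT} between a nonlinear shell model and a linear one. It proves continuity in the interpolation parameter at fixed viscosity on finite time intervals. A comparison of exponents requires estimates that are uniform in the Reynolds number.

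We turn to an active field $T$. It solves Eq.~(\ref{eom}) and acts on the velocity, for example through buoyancy,
\begin{equation}
\partial_t\bm u+\bm u\cdot\bm\nabla\bm u
=-\bm\nabla P+\nu\nabla^2\bm u+{\cal B}\,T\hat{\bm z} .
\label{bouss}
\end{equation}
The form of the feedback will play no role. For white forcing we need only that it is {\em causal}: $W$ is a Brownian motion for a filtration to which $\bm u$ is adapted. The passive field $C$ solves Eq.~(\ref{eom}) with the same $\bm u$ and with a copy $F'$ of the forcing that is independent of $(\bm u,F)$. For even $p$ the connected part of Ref.~\cite{CCGP} is $S^T_p-S^C_p$.

Let $R(t,s)$ be the propagator of $\partial_t\phi={\cal L}\phi$. In each realization it contracts every spatial $L^q$ norm by $e^{-\gamma(t-s)}$. We assume that the scalars forget their past: for each $q\ge2$ there is $\gamma_q>0$ such that
\begin{equation}
\|R(0,-\tau)\phi(-\tau)\|_q\le c_q e^{-\gamma_q\tau},\quad \phi=T,C,
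\tag{M}
\end{equation}
for $0\le\tau\le t_0$. We show below that (M) always holds if $\gamma>0$ or if $t_0$ is bounded. In some cases we also assume finite one-point velocity moments,
\begin{equation}
\sup_t\|\bm u(t)\|_q\le c_q\quad\text{for all }q .
\tag{U}
\end{equation}

Our main result is the following. {\em Assume} (M). {\em Then for all $p,a,\epsilon>0$,}
\begin{equation}
S^T_p(r)\le c\,r^{-\epsilon}S^C_{\theta p}(r)+c\,r^{a},
\quad\text{so that}\quad \zeta^T_p\ge\zeta^C_{\theta p},
\label{main}
\end{equation}
{\em in each of these cases:}
\begin{itemize}
\item[(i)] {\em Smooth forcing, any $\kappa$: $\theta=1$.}
\item[(ii)] {\em White forcing, $\kappa=0$: $\theta=1$.}
\item[(iii)] {\em White forcing, any $\kappa$, with} (U): {\em $\theta=2/3$, and this value is optimal.}
\item[(iv)] {\em The white-forced shell model} (\ref{shell}) {\em below, any $\kappa$, with the shell version of} (U): {\em $\theta=1$.}
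\end{itemize}
For $\theta=1$ this is the conjecture of Ref.~\cite{CCGP}, because $|S_p^T-S_p^C|\le\max(S_p^T,S_p^C)$. It also bounds the odd moments of $\ell T$, whose passive counterparts vanish.

The idea is to compare the two fields realization by realization. Put $\eta=r^a$ and $\tau=\min(t_0,\ln^2r)$. Borrowing a notation from random matrix theory \cite{EKY}, write $X\prec Y$ if $\|X/Y\|_q\le c_{q,\epsilon}r^{-\epsilon}$ for all $q$ and all $\epsilon>0$. Split $\phi(0)=\phi_\tau+R(0,-\tau)\phi(-\tau)$. By (M), every norm $\|\cdot\|_q$ of the second term is at most $c\eta$. The first term is given by
\begin{equation}
\ell T_\tau=\int_{-\tau}^0K(s)\cdot F(s)\,ds,\quad K(s)=\ell R(0,s)\sigma ,
\label{K}
\end{equation}
and $\ell C_\tau$ is the same integral with $F'$. The kernel obeys $|K|\le c$ and $\dot K=-\ell R(0,s){\cal L}(s)\sigma$. It depends on the future of $W$, so for white forcing (\ref{K}) is defined by integration by parts. For adapted, absolutely continuous integrands this definition agrees with It\^o's.

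Conditionally on $(\bm u,F,\ell)$, the passive increment $\ell C_\tau$ is a centered Gaussian variable. Let $v\le c\tau$ be its standard deviation; for white forcing $v^2=\int_{-\tau}^0|K|^2ds$. Then $\langle|\ell C_\tau|^p\rangle=m_p\langle v^p\rangle$, where $m_p$ is the absolute moment of a standard Gaussian. We shall prove that
\begin{equation}
\ell T_\tau\prec Y\equiv v^\theta+\eta .
\label{key}
\end{equation}

This implies (\ref{main}). Indeed, (M) then gives $\ell T\prec Y$. By Markov's inequality the event $|\ell T|^p>r^{-\epsilon}Y^p$ has probability smaller than any power of $r$. By H\"older's inequality its contribution to $S^T_p$ is equally small. The complementary event contributes at most $r^{-\epsilon}\langle Y^p\rangle$, and
\[
\langle Y^p\rangle\le c\langle|\ell C_\tau|^{\theta p}\rangle+c\eta^p\le cS^C_{\theta p}+c\eta^{\theta p}.
\]
Since $a$ is arbitrary, (\ref{main}) follows.

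For $\theta=1$ the same step covers multi-point objects. Take increments $\ell_i$ at several scales, and let $r$ be the smallest. The proofs below give (\ref{key}) for each $\ell_i$ with this common $r$. Centered Gaussian variables $X_i$ with deviations $v_i$ satisfy, by Jensen's inequality, $\langle\prod|X_i|^{p_i}\rangle\ge\exp\sum p_i\langle\ln|X_i|\rangle=c\prod v_i^{p_i}$, whatever their correlations. Hence for $p_i>0$
\begin{equation}
\Big\langle\prod_i|\ell_iT|^{p_i}\Big\rangle\le
c\,r^{-\epsilon}\Big\langle\prod_i|\ell_iC|^{p_i}\Big\rangle+c\,r^a .
\end{equation}

Two standard martingale estimates will be needed. First, let $dE={\cal L}E\,dt+g\cdot dW$, with $g$ adapted and $E(t_1)=0$. Advection conserves $\int|E|^qd\bm x$ and diffusion decreases it. For $q\ge2$, It\^o's formula therefore bounds $d\langle|E|^q\rangle/dt$ by $-q\gamma\langle|E|^q\rangle+\frac12q(q-1)\langle|E|^{q-2}|g|^2\rangle$. H\"older's inequality gives
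\begin{equation}
\|E(t)\|_q^2\le(q-1)\int_{t_1}^te^{-2\gamma(t-s)}\|g(s)\|_q^2\,ds .
\label{ito}
\end{equation}
With $g=\sigma$ this bounds $\|\phi(t)\|_q$ uniformly when $\gamma>0$ or $t_0$ is bounded. (In a stationary state let $t_1\to-\infty$ and use Fatou's lemma.) For smooth forcing the maximum principle does the same. The contraction property of $R$ then yields (M), as claimed.

Second, let $M$ be a continuous local martingale in $\mathbb R^D$, started at zero and evaluated at a fixed time, and let $V$ be its quadratic variation matrix. The variable $\exp(\lambda\cdot M-\frac12\lambda\cdot V\lambda)$ has mean at most 1 for each fixed $\lambda$. Averaging over a centered Gaussian $\lambda$ of covariance $\eta^{-2}$ gives $\langle{\cal E}\rangle\le1$ for
\[
{\cal E}=\det(1+V/\eta^2)^{-1/2}\exp\big[\tfrac12M\cdot(V+\eta^2)^{-1}M\big].
\]
By the Cauchy--Schwarz inequality, for {\em all} $z\in\mathbb R^D$ at once,
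\begin{equation}
\frac{(z\cdot M)^2}{z\cdot Vz+\eta^2|z|^2}\le
2\ln{\cal E}+D\ln\Big(1+\frac{{\rm tr}\,V}{\eta^2}\Big).
\label{mix}
\end{equation}
This is the method of mixtures for self-normalized martingales \cite{mixt}. Its value here is that $z$ may depend on the future.

We begin with case (i). Let $Q$ be the covariance operator of $F$ on $L^2(-\tau,0)$, with eigenvalues $Q_1\ge Q_2\ge\dots$. Then $v^2=(K,QK)$, and the Cauchy--Schwarz inequality gives
\[
(K,F)^2\le(v^2+c\tau\eta^2)\,\Gamma,\qquad \Gamma=(F,(Q+\eta^2)^{-1}F).
\]
In the eigenbasis, $\Gamma=\sum_jX_j^2\,Q_j/(Q_j+\eta^2)$ with standard Gaussian $X_j$. Thus for any integer $D$
\begin{equation}
\|\Gamma\|_q\le c\Big(D+\eta^{-2}\sum_{j>D}Q_j\Big).
\end{equation}
By the variational principle for eigenvalues, the last sum is at most the mean square distance from $F$ to any fixed subspace of dimension $D$.

Fix an integer $m$, put $\delta=\eta^{1/m}$, and cut $[-\tau,0]$ into equal intervals of length between $\delta/2$ and $\delta$. Use the subspace of functions that are polynomials of degree less than $m$ on each interval. It has $D\le c\tau/\delta$, and Taylor's formula bounds the mean square distance by $c\tau\delta^{2m}=c\tau\eta^2$. Hence $\|\Gamma\|_q\le c\tau r^{-a/m}$. As $m$ is arbitrary, (\ref{key}) holds with $\theta=1$.

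In case (ii) we use the conservation of volume. Let $\bm X_s(\bm y)$ be the trajectory that leaves $\bm y$ at time $-\tau$. For each fixed pair of labels,
\[
M(\bm y,\bm y')=\int_{-\tau}^0e^{\gamma s}
\big[\sigma(\bm X_s(\bm y'))-\sigma(\bm X_s(\bm y))\big]\cdot dW
\]
is the final value of a martingale, by causality. Its quadratic variation satisfies $V\le c\tau$, and $\langle{\cal E}(\bm y,\bm y')\rangle\le1$.

Now choose the labels of the particles that arrive at $\bm x$ and $\bm x+\bm\rho$. For them $M=\ell T_\tau$ and $V=v^2$. These labels depend on the whole history. However, the flow preserves volume, so in every realization their density is at most $cr^{-d}$ relative to the uniform distribution of pairs. Therefore $\langle{\cal E}\rangle\le cr^{-d}$ at these labels, and Markov's inequality gives $\|\ln^+{\cal E}\|_q\le c|\ln r|$. Equation~(\ref{mix}) with $D=1$ proves (\ref{key}) with $\theta=1$.

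In case (iii) we replace the white noise by discrete kicks. Take $0<\delta\le1$ and an offset $o\in(0,\delta)$. Cut $[-\tau,0]$ at $s_0=-\tau$ and at the negative points $s_i=-\tau+o+(i-1)\delta$, $i\ge1$. Let $\Delta_iW$ be the increment over the interval that begins at $s_i$. On that interval put
\[
g(t)=\sigma-R(t,s_i)\sigma=-\int_{s_i}^tR(t,s){\cal L}(s)\sigma\,ds .
\]
This field is adapted, and $\|g\|_q\le c\delta$ by (U). Let $E$ be the response to $g\cdot dW$ with $E(-\tau)=0$. Since $R(0,t)g(t)=R(0,t)\sigma-R(0,s_i)\sigma$, we have exactly
\begin{equation}
\ell T_\tau=\sum_{i\ge0}K(s_i)\cdot\Delta_iW+\ell E(0),
\label{kick}
\end{equation}
and $\|\ell E(0)\|_q\le c\delta\sqrt\tau$ by (\ref{ito}).

Average (\ref{kick}) over $o$. The terms with $i\ge1$ become $\int K\cdot h\,ds$, where $h(s)=[W(\min(s+\delta,0))-W(s)]/\delta$. This is bounded by $v(\int|h|^2ds)^{1/2}$, and the second factor has norms $\|\cdot\|_q\le c\sqrt{\tau/\delta}$. For the term $i=0$ we use
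\[
|K(-\tau)|\le v\delta^{-1/2}+\int_{-\tau}^{-\tau+\delta}|\dot K|\,ds ,
\]
with $\|\dot K\|_q\le c$ by (U). Altogether
\begin{equation}
|\ell T_\tau|\le\Xi_\delta\,(v\delta^{-1/2}+\delta),\qquad
\|\Xi_\delta\|_q\le c\sqrt\tau .
\end{equation}
Apply this to the $O(|\ln r|)$ dyadic values of $\delta$ in $[\eta,1]$. In each realization select one within a factor 2 of $\min[1,\max(\eta,v^{2/3})]$. Since $v\le c\tau$, we obtain $|\ell T_\tau|\le c\tau(v^{2/3}+\eta)\sum_\delta\Xi_\delta$. This is (\ref{key}) with $\theta=2/3$.

The value $\theta=1$ is recovered in case (iii) if the passive field is given one more source. Let $C^+$ be forced by $\sigma\cdot\dot W'+(\bm u\cdot\bm\nabla\sigma)\cdot\dot W''$, with $W'$ and $W''$ independent of each other and of the flow. The new term represents a random large-scale background gradient. The conditional variance of $\ell C^+_\tau$ is
\[
v_+^2=\int_{-\tau}^0\big(|K|^2+|K^+|^2\big)ds,\quad K^+=\ell R(0,s)\,\bm u\cdot\bm\nabla\sigma ,
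\]
and $\|v_+\|_q\le c\tau$ by (U). Earlier forcing only adds to the variance, so $S_p^{C^+}\ge m_p\langle v_+^p\rangle$. Because $\sigma$ consists of Fourier modes, $|\dot K|\le|K^+|+c|K|$. On an interval of length between $1/2$ and 1, integration by parts therefore bounds $|\int K\cdot dW|$ by $cv_+$ times the oscillation of $W$. Summing gives $\ell T_\tau\prec v_++\eta$, and hence
\begin{equation}
\zeta^T_p\ge\zeta^{C^+}_p .
\label{plus}
\end{equation}
In case (iii) the conjecture thus follows from a statement about passive fields alone, namely that $C$ and $C^+$ have the same exponents. We do not prove that statement. The analogous agreement between random and mean-gradient forcing is seen in simulations of turbulent flow \cite{CLMV}.

We next treat the shell model of Ref.~\cite{CCGP}, a variant of Brandenburg's \cite{Brand}, where white noise and diffusion together cause no loss. With $k_n=2^n$ and $0\le n<N$, it reads
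\begin{align}
\dot T_n&=J_nT_{n-1}-J_{n+1}T_{n+1}-(\kappa k_n^2+\gamma)T_n+\delta_{n0}\dot W,\nonumber\\
\dot u_n&={\cal N}_n(u)-(\nu k_n^2+\gamma)u_n+T_n .
\label{shell}
\end{align}
Here $J_n=k_n(\tilde au_{n-1}+\tilde bu_n)$, $J_0=J_N=0$, and the quadratic term obeys $\sum u_n{\cal N}_n=0$. The original model has $\gamma=0$. Now $\ell\phi=\phi_n$, $r=1/k_n$, and $\sigma$ is the unit vector of shell 0. Fields are measured in the Euclidean norm. The advection matrix is antisymmetric, so $R$ contracts as before and (\ref{ito}) remains valid.

The shell version of (U) is $\sup_t\|u_n(t)\|_q\le c_{n,q}$ for each fixed $n$. Since $d|u|/dt\le-\gamma|u|+|T|$, it holds in stationary states with any $\gamma>0$, uniformly in $N$, $\nu$ and $\kappa$. It also holds for a start from rest if $\gamma>0$ or $t_0$ is bounded. In these situations (M) holds too, so case (iv) is unconditional.

To prove (iv), fix $m$ and take the intervals used in case (i), with $\delta=\eta^{1/m}$. Consider one of them, $I$, with left end $s_I$. Iterating the identity $R(0,s)=R(0,s_I)-\int_{s_I}^sR(0,t){\cal L}(t)\,dt$ gives $R(0,s)\sigma=R(0,s_I)\Phi(s)+\varrho(s)$, where
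\begin{align*}
\Phi(s)&=\sum_{j=0}^{m-1}(-1)^j\int{\cal L}(t_j)\cdots{\cal L}(t_1)\sigma\;d^jt,\\
\varrho(s)&=(-1)^m\int R(0,t_m){\cal L}(t_m)\cdots{\cal L}(t_1)\sigma\;d^mt .
\end{align*}
The integrals run over $s_I<\dots<t_2<t_1<s$.

The couplings are local, so at most $m$ factors of ${\cal L}$ acting on $\sigma$ involve only the first $D=m+1$ shells. Let $\Lambda$ be the integral over $I$ of the norm of that $D\times D$ block of ${\cal L}$. By (U), $\|\Lambda\|_q\le c\delta$ for all $q$, so $\|\Lambda^m\|_q\le c\eta$. We have $|\Phi|\le(1+\Lambda)^m$. The remainder $\varrho$ vanishes at $s_I$ and has total variation at most $\Lambda^m$ on $I$.

It follows that $K=z\cdot\Phi+\ell\varrho$ on $I$, where $z$ consists of the first $D$ entries in row $n$ of $R(0,s_I)$, and $|z|\le1$. The vector $z$ depends on the future, but $\Phi$ is adapted. We may therefore apply (\ref{mix}) to $M=\int_I\Phi\,dW$. For this martingale
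\[
(z\cdot Vz)^{1/2}=\Big(\int_I|K-\ell\varrho|^2ds\Big)^{1/2}\le v+\Lambda^m ,
\]
and ${\rm tr}\,V\le(1+\Lambda)^{2m}$. The right side of (\ref{mix}) is nonnegative and has norms $\|\cdot\|_q\le c|\ln r|$. Integration by parts bounds $|\int_I\ell\varrho\,dW|$ by $\Lambda^m$ times the oscillation of $W$. Hence
\begin{equation}
\Big|\int_IK\,dW\Big|\le\Xi_I\,(v+\eta),\qquad\|\Xi_I\|_q\le c|\ln r| .
\end{equation}
There are at most $2\tau r^{-a/m}$ intervals, and $m$ is arbitrary. This proves (\ref{key}) with $\theta=1$.

The proof applies to any causal antisymmetric advection matrix of finite range whose entries have finite moments as in (U). At that level of generality there is no reverse inequality. For example, force shells 0 and 1, and couple them to the others only through $\dot\phi_2=T_1\phi_0-T_0\phi_1+\dots$ and the antisymmetric counterparts. Starting from zero, $T_n$ stays zero for all $n\ge2$, while $C$ enters these shells.

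Equality does hold when the buoyancy has two sources. Let $\Theta$ and $\Sigma$ (say temperature and salinity) obey the same scalar equation, with independent, identically distributed forces $F_1$ and $F_2$. Unequal amplitudes can be absorbed in their units. Suppose that they act on the flow, as in (\ref{bouss}) or (\ref{shell}), through
\[
T=\Theta\cos\beta+\Sigma\sin\beta,\qquad\sin\beta\cos\beta\ne0 .
\]
Precisely, $\bm u$ is determined by $F=F_1\cos\beta+F_2\sin\beta$ and by data independent of both forces, or the state is a stationary limit of such flows. Both scalars are active, and the coupling may be arbitrarily strong.

The orthogonal combination $C=\Sigma\cos\beta-\Theta\sin\beta$ is driven by a copy of $F$ that is independent of $(\bm u,F)$, since the forces are Gaussian. It is thus exactly the auxiliary passive field. (Oceanographers call such a combination spice \cite{Ver}; a related recombination of two fields appears in Refs.~\cite{ABBPT,BLPT}.) Now $\Theta=T\cos\beta-C\sin\beta$. Conditionally on $(\bm u,F,\ell)$, the increment $\ell T$ is fixed and $\ell C$ is a centered Gaussian. Shifting a centered Gaussian cannot decrease its absolute moments. Together with (\ref{main}) this gives, in cases (i), (ii) and (iv),
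\begin{equation}
|\sin\beta|^pS^C_p\le S^\Theta_p\le c\,r^{-\epsilon}S^C_p+c\,r^a ,
\end{equation}
and likewise for $\Sigma$ with $\cos\beta$. Therefore
\begin{equation}
\zeta^\Theta_p=\zeta^\Sigma_p=\zeta^C_p\qquad\text{for all }p>0 .
\label{equal}
\end{equation}
In case (iii) the same argument, with $v\le c\tau$, gives $\zeta^C_{2p/3}\le\zeta^\Theta_p\le\zeta^C_p$. If the passive exponents saturate as $p\to\infty$, the active ones then saturate at the same value.

It remains to show that $2/3$ is optimal in case (iii). We construct bounded causal flows with $\kappa\to0$ for which
\begin{equation}
\zeta^C_p=p,\qquad\zeta^T_p=2p/3\qquad(p\ge1).
\label{ex}
\end{equation}
The flow records the high frequencies of the noise in thin layers, aligns the layers according to the sign of the record, and then mixes them. The active records add coherently and the passive ones do not.

Take $d=3$, $\gamma=0$ and $\sigma=\sin x$. Shift time so that the scalars start from zero at $t=0$ and are observed at $t=3$. For $j\ge1$ put $\delta_j=4^{-j}$ and $k_j=8^j$. Choose smooth functions $0\le b_j(z)\le1$ with disjoint supports of length $O(j^{-2})$ and with $|b_j'|\le cj^2$. Let each equal 1 on a ``core'' interval of length at least $c/j^2$. For an angle $\alpha$ define
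\[
\Psi_j(t,\alpha)=\sin^2(\pi t/\delta_j)\cos(l\alpha),\quad(l-1)\delta_j\le t\le l\delta_j ,
\]
with $l=1,\dots,4^j$. Put $w_j(\alpha)=\int_0^1\Psi_j\,dW$ and $\varphi_j=\arctan w_j$. For integers $n$, $\mu$ and $\kappa^{-1/2}$, the velocity in the three successive unit time intervals is
\begin{align}
\bm u&=\hat{\bm x}\sum_{j\le n}b_j(z)\,\delta_j\cos(k_jy)\,\partial_t\Psi_j(t,\mu z),\nonumber\\
\bm u&=\hat{\bm y}\sum_{j\le n}b_j(z)\,\varphi_j(\mu z)/k_j ,\\
\bm u&=\hat{\bm z}\,\mu^{-1/2}\cos(x/\sqrt\kappa).\nonumber
\end{align}
These shears are incompressible and bounded by $\pi$, so (M) and (U) hold. The second depends on $W$ during $[0,1]$, which can be read from the history of $T$ through Eq.~(\ref{eom}). It is therefore a causal feedback.

We let $\kappa\to0$, then $\mu\to\infty$, then $n\to\infty$. The first two shears are smooth in space and independent of $\kappa$, so diffusion drops out of them. Following trajectories, we find $T=W(2)\sin x+H(\bm x,\mu z)$ at $t=2$, where
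\begin{align*}
H(\bm x,\alpha)&=\sum_{j\le n}\int_0^1[\sin(x+\xi_j)-\sin x]\,dW,\\
\xi_j&=b_j(z)\,\delta_j\cos[k_jy-b_j(z)\varphi_j(\alpha)]\,\Psi_j(t,\alpha).
\end{align*}
The field $C$ is given by the same formula with $W'$ as integrator and with the same $\xi_j$.

The third shear does not act on functions of $x$. It averages $H$ over backward diffusing trajectories. Up to $O(\sqrt\kappa)$, these are displaced only along $z$, by $-\mu^{-1/2}Z$, where
\[
Z=\int_0^1\cos(\vartheta+\sqrt2B_s)\,ds,\qquad\vartheta=x/\sqrt\kappa ,
\]
and $B$ is a Brownian motion. A smooth Wiener functional whose Malliavin derivative is almost surely nonzero has a probability density \cite{Nua}. The derivative of $Z$ is $t\mapsto-\sqrt2\int_t^1\sin(\vartheta+\sqrt2B_s)\,ds$, so $Z$ has a density for each $\vartheta$. The angle $\alpha$ is shifted by $\mu^{1/2}Z$. By the Riemann--Lebesgue lemma, every nonzero harmonic of $H$ in $\alpha$ disappears as $\mu\to\infty$, while the shift of $z$ itself tends to zero.

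Since $\vartheta$ is uniform modulo $2\pi$, dominated convergence gives convergence in the spatial $L^q$ norms. The uniform bound (\ref{ito}) upgrades this to convergence in every $\|\cdot\|_q$, and also permits $n\to\infty$. Along a diagonal sequence of flows we thus obtain $T=\int_0^3G\,dW$ and $C=\int_0^3G\,dW'$, with
\begin{equation}
G=\sin x+1_{t<1}\sum_j\big[\,\overline{\xi_j}\cos x+\overline{e_j}\,\big].
\end{equation}
The bar is the average over $\alpha$, and $e_j=\sin(x+\xi_j)-\sin x-\xi_j\cos x$. At fixed $\alpha$ we have $|e_j|\le\delta_j^2/2$ and $|\bm\nabla e_j|\le ck_j\delta_j^2\le c$.

Consider the passive field first. Each component of $\bm\nabla(\overline{\xi_j}\cos x)$ has the form $\delta_j\overline{\chi\Psi_j}$, with $\chi$ independent of time and $|\chi|\le ck_j$. Bessel's inequality gives
\[
\int_0^1\big(\overline{\chi\Psi_j}\big)^2dt\le\delta_j\sum_l\big(\overline{\chi\cos l\alpha}\big)^2\le c\,\delta_jk_j^2 .
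\]
As $\delta_j^3k_j^2=1$ and the supports are disjoint, $G$ is a uniformly Lipschitz function of $\bm x$ with values in $L^2(dt)$. The conditional deviation of $\ell C$ is therefore at most $cr$. The interval $1<t<3$ shows that it is at least $|\ell\sin x|$. Hence $S_p^C$ lies between two multiples of $r^p$, and $\zeta_p^C=p$.

For the active field, fix $z$ in the $j$th core, where $T$ does not depend on $z$. The Fourier coefficient of $\cos x\sin k_jy$ in $T$ is
\begin{equation}
A_j=\delta_j\,\overline{w_j\sin\varphi_j}+A_j'
=\delta_j\,\overline{w_j^2(1+w_j^2)^{-1/2}}+A_j' ,
\end{equation}
where $A_j'$ comes from $e_j$. At fixed $\alpha$, shifting $y$ by $\varphi_j/k_j$ turns $\int e_j\,dW$ into the Wiener integral of a deterministic function bounded by $\delta_j^2/2$. The shift does not change the $y$ average of its modulus, so $\langle|A_j'|\rangle\le2\delta_j^2$. The variable $w_j(\alpha)$ is Gaussian, with a variance that is at most $3/8$ and has $\alpha$ average $3/16$. Thus $\langle A_j\rangle\ge c\delta_j$ for large $j$.

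Given a small $r$, choose $j$ with $1/8<k_jr\le1$, so that $\delta_j\ge r^{2/3}$. With probability at least $c/j^2$, both $z$ and $z+\rho_z$ lie in the core and $|\rho_y|\ge r/2$. Taking the increment multiplies the Fourier modes $(\pm1,k_j)$ by $e^{i(\pm\rho_x+k_j\rho_y)}-1$, which is then bounded away from zero. So the $(x,y)$ average of $|\ell T|$ is at least $c|A_j|$, and
\[
S^T_1(r)\ge c\,r^{2/3}/\ln^2r .
\]
Jensen's inequality gives $\zeta^T_p\le2p/3$ for $p\ge1$. The opposite inequality is (\ref{main}), and (\ref{ex}) is proved. No $\theta>2/3$ is possible in case (iii), and in this flow the connected part is the leading one at every even order.

In summary, the passive exponents bound the active ones from below, at every order and for any feedback, when the forcing is smooth in time, when diffusion is absent, or when the couplings are local as in shell models. In two-component convection with equal diffusivities the exponents coincide. White forcing with diffusion in the continuum is a true exception, governed by the sharp factor $2/3$. Our example of it is transient and does not solve Eq.~(\ref{bouss}); for white-forced Boussinesq flow obeying (M) and (U), Eq.~(\ref{plus}) reduces the conjecture to the universality of passive exponents. We have not proved the equality observed for a single buoyant scalar \cite{CMMV,CCGP}, which must depend on the particular coupling. In stationary states with no damping at all, (M) and (U) remain assumptions.

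\end{document}
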